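\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
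\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sq}{\subseteq}
\newcommand{\uM}{\underline{M}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}
\title{Bernstein-Sato roots, finite $F$-representation type\\ and strong $F$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinlan-Gallego proved that an ideal of a regular $F$-finite ring has finitely many Bernstein-Sato roots, that they are rational, and that modulo $\Z$ they are the negatives of the $F$-jumping numbers in $\Z_{(p)}$. We extend this to all rings of finite $F$-representation type, with no grading or $F$-splitting hypothesis, and refine the congruence to an equality at every large level. For $F$-split rings in this class we bound the roots sharply by the $F$-pure threshold. We then show that the theorem does not extend to strongly $F$-regular rings: in every positive characteristic, a coordinate function on a strongly $F$-regular threefold can have uncountably many roots.
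\end{abstract}

\section{Introduction}

Let $\fa$ be a nonzero proper ideal of $\C[x_1,\dots,x_n]$. Extending the construction of Bernstein and Sato for hypersurfaces, Budur, \Mustata\ and Saito \cite{BMSa} attached to $\fa$ a polynomial $b_\fa(s)$. Its roots are negative rational numbers, and the largest is minus the log-canonical threshold of $\fa$. Modulo $\Z$, every jumping number of the multiplier ideals of $\fa$ is a root of $b_\fa(-s)$.

In characteristic $p>0$ the theory began with the work of \Mustata\ \cite{Mus} and Bitoun \cite{Bit} on principal ideals. For an arbitrary ideal $\fa$ of a regular $F$-finite ring, Quinlan-Gallego \cite{QG} considered a module $N_\fa$ with an action of higher Euler operators. The simultaneous eigenvalues of these operators are indexed by $p$-adic integers. Those that occur form the set $BS(\fa)$ of Bernstein-Sato roots. Writing $FJ(\fa)$ for the set of $F$-jumping numbers, his main result is the following.

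\begin{theorem*}[{\cite[Prop.~6.1, Thms.~6.7, 6.11]{QG}}]
Let $\fa$ be a nonzero ideal of a regular $F$-finite domain. Then $BS(\fa)$ is a finite set of negative rational numbers, $N_\fa=\bigoplus_{\alpha\in BS(\fa)}(N_\fa)_\alpha$, and
$$BS(\fa)+\Z=-(FJ(\fa)\cap\Z_{(p)})+\Z.$$
\end{theorem*}

Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ} defined Bernstein-Sato roots over any $F$-finite ring $R$. They start from the sets $\cB^e(\fa)\sq\Z_{\geq0}$ of differential jumps of level $e$. The $p$-adic limits of jumps are the Bernstein-Sato roots. The real limits of jumps divided by $p^e$ are the differential thresholds, and their set $DT(\fa)$ takes the place of $FJ(\fa)$ (see Definition \ref{def-jumps}). They prove finiteness of $BS(\fa)$ and the decomposition of $N_\fa$ when $R$ is a direct summand of a regular ring, or is \emph{graded} with finite $F$-representation type. If $R$ is moreover \emph{$F$-split}, they prove that the roots are rational, satisfy the congruence above, and lie in $[-r,0]$. Here $r$ is the number of generators of $\fa$, and they improve the lower bound using the analytic spread.

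Our first result removes the grading, needs $F$-splitting only for the upper bound, and strengthens the conclusions. We let $\ell(\fa)$ be the least positive integer $\ell$ such that $\fa$ has a reduction with $\ell$ generators, and $\fpt(\fa)$ be the $F$-pure threshold.

\begin{theorem*}[\ref{thm-main}]
Let $R$ be an $F$-finite ring of finite $F$-representation type and $\fa\sq R$ a proper ideal.
\begin{enumerate}[(a)]
\item The set $BS(\fa)$ is a finite subset of $\Z_{(p)}$, and $N_\fa=\bigoplus_{\alpha\in BS(\fa)}(N_\fa)_\alpha$. The differential thresholds are rational and have a common denominator.
\item Every root is at least $-\ell(\fa)$. If $R$ is $F$-split then $BS(\fa)\sq[-\ell(\fa),-\fpt(\fa)]$.
\item For all $e\gg0$, every $n\in\cB^e(\fa)$ can be written uniquely as
$$n=p^e\lambda+\alpha\qquad\text{with }\lambda\in DT(\fa),\ \alpha\in BS(\fa),$$
and every threshold and every root occurs. Moreover, $BS(\fa)+\Z=-(DT(\fa)\cap\Z_{(p)})+\Z$.
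\end{enumerate}
\end{theorem*}

To our knowledge, the upper bound in (b) and the formula in (c) are new for non-principal ideals even when $R$ is regular. They give an equality between roots and negated thresholds, with no ambiguity modulo $\Z$, whenever $\fpt(\fa)>\ell(\fa)-1$ (Corollary \ref{cor-exact}); this contains Bitoun's description of the roots of a principal ideal. In general the ambiguity cannot be removed. Example \ref{ex-sharp} gives two ideals with the same test ideals whose roots lie at opposite ends of the interval in (b). It also gives a negative answer to \cite[Question 6.16]{QG}, which asks whether $-\fpt(\fa)$ is the largest root whenever it lies in $\Z_{(p)}$.

We deduce the theorem from a statement about Cartier modules over any noetherian ring (Theorem \ref{thm-cartier}). Takeuchi \cite{Tak} recently studied the case of one Cartier operator and a locally principal ideal. He proves finiteness and rationality under a boundedness assumption, which he verifies for schemes of finite type over an $F$-finite field. Theorem \ref{thm-cartier} shows that the assumption always holds for the Cartier module itself. (He also treats submodules not preserved by the operator, which we do not.)

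It is natural to hope that the theorem of \cite{QG} holds in every strongly $F$-regular ring. An ideal with infinitely many roots is given in \cite{JNQ}, but on the cone over an elliptic curve, which is not strongly $F$-regular. Our second result is that finiteness, rationality and negativity all fail for strongly $F$-regular hypersurfaces.

\begin{theorem*}[\ref{thm-threefold}, \ref{thm-fourfold}]
Let $k$ be an algebraically closed field of characteristic $p>0$. The following rings are strongly $F$-regular and have an isolated singularity.
\begin{enumerate}[(a)]
\item The ring $k[x,y,u,v]/(uv-f)$, where $f(x,y)$ is a product of at least twelve pairwise non-proportional linear forms. The ideal $(u)$ has uncountably many Bernstein-Sato roots, including a positive rational one.
\item The ring $k[x,y,z,u,v]/(uv-f)$, where $f(x,y,z)$ defines a smooth plane cubic. Every $p$-adic integer is a Bernstein-Sato root of $(u,x^3)$.
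\end{enumerate}
\end{theorem*}

Three is the smallest dimension in which finiteness can fail for a strongly $F$-regular variety over $k$ (Remark \ref{rmk-surfaces}).

We fix some notation. From now on all rings are commutative, noetherian and of characteristic $p$. We put $\fa^n=R$ for $n\leq0$. When $R$ is $F$-finite we write $D^e_R=\End_R(F^e_*R)$ and $\cC^e_R=\Hom_R(F^e_*R,R)$, and regard their elements as additive maps $R\to R$. For $\gamma\in\Z_p$ we denote by $\gamma_{<e}$ the integer in $[0,p^e)$ congruent to $\gamma$ modulo $p^e$.

\section{Background}

\subsection{Differential jumps}

Let $R$ be $F$-finite and $\fa\sq R$ an ideal with $r$ generators. The following notions come from \cite{JNQ}.

\begin{definition}\label{def-jumps}
The set of differential jumps of level $e$ is
$$\cB^e(\fa):=\{n\geq0: D^e_R\cdot\fa^n\neq D^e_R\cdot\fa^{n+1}\}.$$
Consider all sequences $(n_e)$ with $n_e\in\cB^e(\fa)$. We let $BS(\fa)$ be the set of $p$-adic limits $\lim n_e$, and $DT(\fa)$ the set of real limits $\lim n_e/p^e$. The ideal $\fa$ is \emph{Bernstein-Sato admissible} if $\#(\cB^e(\fa)\cap[0,rp^e))$ is bounded independently of $e$.
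\end{definition}

The sets $\cB^e(\fa)$ decrease with $e$, so $BS(\fa)$ is the intersection of their $p$-adic closures. For a nonzero ideal of a regular domain, $BS(\fa)$ is the set defined in \cite{QG}, by \cite[Props.~4.2, 6.13]{QG}, and $DT(\fa)=FJ(\fa)$. We need only one fact about $N_\fa$: if $\fa$ is Bernstein-Sato admissible then $N_\fa=\bigoplus_{\alpha\in BS(\fa)}(N_\fa)_\alpha$ \cite[Thm.~B]{JNQ}.

If $R$ is $F$-split and $\fa$ is proper, the $F$-pure threshold is
$$\fpt(\fa):=\sup\{m/p^e:\cC^e_R\cdot\fa^m=R\}.$$

\begin{definition}\label{def-ffrt}
The ring $R$ has \emph{finite $F$-representation type} if there is a finitely generated $R$-module $G$ such that each $F^e_*R$, $e\geq0$, is a direct summand of a finite direct sum of copies of $G$.
\end{definition}

This is implied by the usual definition \cite{SVdB, TT}, which asks that all the $F^e_*R$ be direct sums of modules from one finite list. By Kunz's theorem, every regular $F$-finite ring satisfies it with $G=R$.

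\subsection{Cartier modules}

Let $R$ be any noetherian ring and $q>1$ a power of $p$. An additive map $\phi$ between $R$-modules is \emph{$q^{-1}$-linear} if $\phi(g^qw)=g\phi(w)$ for all $g\in R$. By a \emph{Cartier module} we mean a finitely generated $R$-module $M$ together with a set $\Phi$ of $q^{-1}$-linear maps $M\to M$. For a submodule $L\sq M$ we put $\kappa(L):=\sum_{\phi\in\Phi}\phi(L)$. This is again a submodule, and for every ideal $I$ we have
\begin{equation}\label{eq-projection}
\kappa^e(I^{[q^e]}L)=I\,\kappa^e(L).
\end{equation}
The next result is due to Gabber \cite{Gab}, Blickle and B\"ockle \cite{BB}, and, in this generality, Blickle \cite{Bli}. We recall the argument to make clear that $F$-finiteness is not used.

\begin{lemma}\label{lem-stable}
The chain $M\supseteq\kappa(M)\supseteq\kappa^2(M)\supseteq\cdots$ stabilizes.
\end{lemma}
\begin{proof}
The rule $\phi(w/g^q)=\phi(w)/g$ extends each $\phi$ to localizations of $M$, and $\kappa$ commutes with localization. Hence the supports of $\kappa^e(M)/\kappa^{e+1}(M)$ form a descending chain of closed sets, which is constant from some index $e_0$ on. Suppose that its limit is nonempty, and localize at a generic point $\fp$ of the limit. Put $W_e=\kappa^{e_0+e}(M)_\fp$. Each $W_e/W_{e+1}$ is nonzero of finite length.

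Let $y$ annihilate $W_0/W_1$. Then
$$y^2W_0\sq yW_1=\kappa(y^qW_0)\sq\kappa(y^2W_0),$$
so $y^2W_0\sq W_e$ for all $e$ by induction. Thus $W_0/\bigcap_eW_e$ has finite length. This is impossible because the $W_e$ strictly decrease.
\end{proof}

\section{The jumps of a Cartier module}

In this section we fix a Cartier module $(M,\Phi)$ over $R$ and an ideal $\fa\sq R$. We study the sets
$$J^e:=\{n\geq0:\kappa^e(\fa^nM)\neq\kappa^e(\fa^{n+1}M)\},$$
which decrease with $e$. We denote by $BS(M,\fa)$ the intersection of their $p$-adic closures.

Choose $h$ with $\kappa^h(M)=\kappa^{h+1}(M)=:\uM$. Let $\ell=\ell(\fa)$ and choose a reduction $\fb\sq\fa$ with $\ell$ generators. There is then an $s\geq0$ with $\fa^m=\fb^{m-s}\fa^s$ for all $m\geq s$. By the pigeonhole principle, for every power $Q$ of $p$ we have
\begin{equation}\label{eq-pigeon}
\fa^m=\fb^{[Q]}\fa^{m-Q}\qquad\text{whenever }m\geq\ell Q+s.
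\end{equation}

\subsection{The filtration $\tau$}

We compare the modules $\kappa^e(\fa^nM)$ with a filtration that does not depend on $e$. For $t\in\Z[1/p]$ we set
$$\tau(t):=\bigcup_e\kappa^e(\fa^{tq^e}\uM),$$
where $e$ runs over the nonnegative integers with $tq^e\in\Z$. The union is increasing, by \eqref{eq-projection} and $\kappa(\uM)=\uM$. It is therefore attained for all large $e$. The module $\tau(t)$ decreases with $t$, and equals $\uM$ for $t\leq0$.

\begin{lemma}\label{lem-tau}
Let $t\in\Z[1/p]$ and $n\in\Z$.
\begin{enumerate}[(a)]
\item We have $\kappa(\tau(qt))=\tau(t)$ and $\fa\,\tau(t)\sq\tau(t+1)$.
\item If $t>\ell$ then $\tau(t)=\fb\,\tau(t-1)$.
\item If $t>n+\ell-1$ then $\tau(t)\sq\fa^nM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition and \eqref{eq-projection}. If $t>\ell$ then $tq^e\geq\ell q^e+s$ for large $e$, so (b) follows from \eqref{eq-pigeon} and \eqref{eq-projection}. Part (c) is trivial for $n\leq0$, and otherwise follows by applying (b) $n$ times.
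\end{proof}

We fix the constant $c:=s+(\ell+1)q^h$. Note that $c\geq\ell+1$.

\begin{lemma}\label{lem-sandwich}
For all $e\geq h$ and $n\in\Z$ we have
$$\tau\Big(\frac{n+\ell}{q^e}\Big)\sq\kappa^e(\fa^nM)\sq\tau\Big(\frac{n-c}{q^e}\Big).$$
\end{lemma}
\begin{proof}
For the first inclusion, apply $\kappa^e$ to $\tau(n+\ell)\sq\fa^nM$.

For the second, let $m=\lfloor(n-s)/q^h\rfloor-\ell$. We claim that $\kappa^h(\fa^nM)\sq\tau(m)$. This is clear if $m\leq0$. If $m>0$ then $m$ applications of \eqref{eq-pigeon} give $\fa^n\sq(\fb^m)^{[q^h]}$, and so $\kappa^h(\fa^nM)\sq\fb^m\uM\sq\tau(m)$. Now apply $\kappa^{e-h}$ and use $mq^h\geq n-c$.
\end{proof}

\begin{definition}
We let $\Lambda$ be the set of $\lambda\in\R$ such that $\tau(t)\neq\tau(t')$ for all $t,t'\in\Z[1/p]$ with $t<\lambda<t'$.
\end{definition}

The set $\Lambda$ is closed and contained in $[0,\infty)$. Away from $\Lambda$ the filtration is locally constant. By compactness, $\tau(t)=\tau(t')$ whenever $[t,t']\cap\Lambda=\emptyset$.

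\begin{lemma}\label{lem-near}
Let $e\geq h$. Every element of $J^e$ is within distance $c$ of an element of $q^e\Lambda$, and conversely.
\end{lemma}
\begin{proof}
If $n\in J^e$ then $\tau((n-c)/q^e)\neq\tau((n+1+\ell)/q^e)$ by Lemma \ref{lem-sandwich}. Hence $q^e\Lambda$ meets $[n-c,n+1+\ell]$.

Conversely, let $\lambda\in\Lambda$, and put $n_1=\lceil q^e\lambda\rceil-\ell-1$ and $n_2=\lfloor q^e\lambda\rfloor+c+1$. Since $n_1+\ell<q^e\lambda<n_2-c$, we have
$$\kappa^e(\fa^{n_1}M)\supseteq\tau\Big(\frac{n_1+\ell}{q^e}\Big)\supsetneq\tau\Big(\frac{n_2-c}{q^e}\Big)\supseteq\kappa^e(\fa^{n_2}M).$$
Thus $J^e$ contains an integer $n$ with $n_1\leq n<n_2$, and $|n-q^e\lambda|\leq c$.
\end{proof}

\subsection{Discreteness and rationality}

The next proof follows the strategy used for test ideals of hypersurfaces in \cite{BMSm, KLZ}: first exclude rational accumulation points, then use multiplication by $q$. Test ideals of non-principal ideals were treated by Schwede and Tucker \cite{ST}, and again by Ajit and Simper \cite{AS} using the extended Rees algebra. We apply Lemma \ref{lem-stable} over the Rees algebra of $\fb$.

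\begin{proposition}\label{prop-discrete}
We have $q\Lambda\sq\Lambda$, and if $\lambda\in\Lambda$ and $\lambda>\ell$ then $\lambda-1\in\Lambda$. Moreover, $\Lambda\sq\frac1N\Z$ for some integer $N>0$.
\end{proposition}
\begin{proof}
If $\tau$ is constant near $q\lambda$ then it is constant near $\lambda$, by Lemma \ref{lem-tau}(a). If $\lambda>\ell$ and $\tau$ is constant near $\lambda-1$ then it is constant near $\lambda$, by Lemma \ref{lem-tau}(b). This proves the first sentence.

Since $M$ is noetherian, for every real $\lambda$ the filtration is constant on some interval $(\lambda,\lambda+\epsilon)$. So $\Lambda$ does not accumulate at any point from the right. In particular, $\Lambda$ is countable.

We next show that $\Lambda$ does not accumulate from the left at any point of $\Z_{(p)}$. It suffices to treat the points $\lambda+j$, where $\lambda\in\Z_{(p)}\cap(0,1]$ and $j\geq0$ is an integer. Choose $d\geq1$ such that, with $Q=q^d$, the number $m=(Q-1)\lambda$ is an integer. Then $0<m<Q$. By Lemma \ref{lem-tau},
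$$W:=\bigoplus_{j\geq0}\tau(j)X^j$$
is a finitely generated module over the noetherian ring $A=\bigoplus_{j\geq0}\fb^jX^j$. For each composite $\phi$ of $d$ elements of $\Phi$, define an additive map on $W$ by
$$\widetilde\phi(wX^i)=\begin{cases}\phi(w)X^j&\text{if }i=m+Qj,\\0&\text{if }i\not\equiv m\bmod Q.\end{cases}$$
In the first case $j\geq0$ because $m<Q$, and $\phi(w)\in\tau(j+m/Q)\sq\tau(j)$. Thus the $\widetilde\phi$ are maps $W\to W$, and they are $Q^{-1}$-linear over $A$. Let $\widetilde\kappa$ be the associated operation on submodules. Induction on $e$, using Lemma \ref{lem-tau}(a), gives
$$\widetilde\kappa^e(W)=\bigoplus_{j\geq0}\tau(j+t_e)X^j,\qquad\text{where }t_0=0,\quad t_{e+1}=\frac{m+t_e}{Q}.$$
The numbers $t_e=\lambda(1-Q^{-e})$ increase to $\lambda$. By Lemma \ref{lem-stable} the modules $\widetilde\kappa^e(W)$ stabilize. Hence $\tau$ is constant on an open interval with right endpoint $\lambda+j$, as required.

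Let $K$ be the image of $\Lambda$ in $\R/\Z$. It is also the image of $\Lambda\cap[0,\ell]$, so it is compact and countable, and $qK\sq K$. Let $K'$ be the set of accumulation points of $K$. It is closed, and $qK'\sq K'$ because multiplication by $q$ is a local homeomorphism. Every point of $K'$ is the image of an accumulation point of $\Lambda\cap[0,\ell]$, so $K'$ is disjoint from $\Z_{(p)}/\Z$.

Suppose that $K'\neq\emptyset$. By compactness and Zorn's lemma there is a minimal nonempty closed subset $Y\sq K'$ with $qY\sq Y$. Being countable and compact, $Y$ has an isolated point $y$. By minimality $\{q^iy:i\geq1\}$ is dense in $Y$, so $q^iy=y$ for some $i\geq1$. Then $y\in\Z_{(p)}/\Z$, a contradiction.

Therefore $K$ is finite. Each $y\in K$ satisfies $q^iy=q^jy$ for some $i<j$, and is thus rational.
\end{proof}

\subsection{Description of the jumps}

\begin{theorem}\label{thm-cartier}
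With the notation above, the following hold.
\begin{enumerate}[(a)]
\item The set $BS(M,\fa)$ is a finite subset of $\Z_{(p)}$, and $\Lambda$ is the set of real limits $\lim n_e/q^e$ with $n_e\in J^e$.
\item For all $e\gg0$, every element of $J^e$ is uniquely of the form $q^e\lambda+\alpha$ with $\lambda\in\Lambda$ and $\alpha\in BS(M,\fa)$. Every $\lambda$ and every $\alpha$ occurs.
\item We have $BS(M,\fa)+\Z=-(\Lambda\cap\Z_{(p)})+\Z$.
\item Every $\alpha\in BS(M,\fa)$ satisfies $\alpha\geq-\ell$. If $\kappa(M)=M$ then also $\alpha\leq-\min\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be as in Proposition \ref{prop-discrete} and let $E$ be the finite set $\frac1N\Z\cap[-c,c]$. Call $(\lambda,\alpha)\in\Lambda\times E$ an \emph{$e$-pair} if $q^e\lambda+\alpha\in J^e$. By Lemma \ref{lem-near}, for $e\geq h$ every element of $J^e$ comes from an $e$-pair and every $\lambda\in\Lambda$ belongs to one. Note that $q^e\lambda\to0$ in $\Q_p$, uniformly in $\lambda\in\Lambda$.

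If $\alpha\in E\setminus BS(M,\fa)$ then the $p$-adic distance from $\alpha$ to $J^e$ is bounded away from zero for large $e$. So $\alpha$ belongs to no $e$-pair once $e$ is large. On the other hand, let $\alpha\in BS(M,\fa)$. Then $\alpha$ is the $p$-adic limit of $q^e\lambda_e+\alpha_e$ for some $e$-pairs $(\lambda_e,\alpha_e)$. Hence $\alpha_e\to\alpha$, and since $E$ is finite, $\alpha_e=\alpha$ for all large $e$.

This shows that $BS(M,\fa)\sq E\cap\Z_p$. It also proves (b), with uniqueness as soon as $q^e>2cN$. The description of $\Lambda$ in (a) follows from Lemma \ref{lem-near}, since $\Lambda$ is closed.

For (c), let $\alpha\in BS(M,\fa)$ and take $n=q^e\lambda+\alpha$ as in (b). Then $n-\alpha=q^e\lambda$ lies in $\Lambda\cap\Z_{(p)}$. Conversely, let $\lambda\in\Lambda\cap\Z_{(p)}$ and choose a large $e$ with $(q^e-1)\lambda\in\Z$. By (b) there is an $\alpha\in BS(M,\fa)$ with $q^e\lambda+\alpha\in\Z$, and so $\lambda+\alpha\in\Z$.

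For (d), take $e\geq h$ so large that (b) holds and $q^e>2cN$, and let $n=q^e\lambda+\alpha\in J^e$. The only point of $q^e\Lambda$ within distance $2c$ of $q^e\lambda$ is $q^e\lambda$ itself.

Suppose that $\alpha<-\ell$, and choose $t\in\Z[1/p]$ with $n+\ell<t<q^e\lambda$. Lemmas \ref{lem-tau}(c) and \ref{lem-sandwich} give
$$\tau\Big(\frac t{q^e}\Big)\sq\kappa^e(\fa^{n+1}M)\subsetneq\kappa^e(\fa^nM)\sq\tau\Big(\frac{n-c}{q^e}\Big).$$
But $[n-c,t]\sq[q^e\lambda-2c,q^e\lambda)$ does not meet $q^e\Lambda$. So the outer terms are equal, a contradiction.

Finally, suppose that $\kappa(M)=M$ and $\alpha>-\min\Lambda$. Choose $t\in\Z[1/p]$ with $-\alpha<t<\min\Lambda$. Then $\tau(t)=M$, so $\fa^nM\sq\tau(n+t)$ by Lemma \ref{lem-tau}(a). Hence
$$\tau\Big(\frac{n+1+\ell}{q^e}\Big)\sq\kappa^e(\fa^{n+1}M)\subsetneq\kappa^e(\fa^nM)\sq\tau\Big(\frac{n+t}{q^e}\Big).$$
Here $t<\min\Lambda\leq\ell$, and $[n+t,n+1+\ell]\sq(q^e\lambda,q^e\lambda+2c]$ does not meet $q^e\Lambda$. This is again a contradiction.
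\end{proof}

\section{Bernstein-Sato roots in rings of finite $F$-representation type}

\subsection{Finiteness, rationality and bounds}

Let $R$ be $F$-finite of finite $F$-representation type, and let $G$ be as in Definition \ref{def-ffrt}. We make $G$ a Cartier module by taking $q=p$ and letting $\Phi$ consist of all $p^{-1}$-linear maps $G\to G$. The idea of studying differential operators through maps to the summands of $F^e_*R$ goes back to \cite{SVdB, TT}.

\begin{lemma}\label{lem-ffrt}
Let $I'\sq I$ be ideals of $R$ and $e\geq0$.
\begin{enumerate}[(a)]
\item We have $\kappa^e(IG)=\sum_\psi\psi(I)$, where $\psi$ runs over $\Hom_R(F^e_*R,G)$.
\item We have $D^e_R\cdot I=D^e_R\cdot I'$ if and only if $\kappa^e(IG)=\kappa^e(I'G)$.
\item We have $\cC^e_R\cdot I=R$ if and only if $\kappa^e(IG)=G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the identity of $F^e_*R$ as $\sum_i\beta_i\alpha_i$, with $R$-linear maps $\alpha_i:F^e_*R\to G$ and $\beta_i:G\to F^e_*R$. Let $U^e(I)$ be the sum in (a).

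Clearly $U^0(I)=IG$ and $\kappa(U^e(I))\sq U^{e+1}(I)$. Any $\psi\in\Hom_R(F^{e+1}_*R,G)$ equals $\sum_i(\psi\beta_i)\alpha_i$, and each $\psi\beta_i$ is $p^{-1}$-linear. Hence $U^{e+1}(I)\sq\kappa(U^e(I))$, and (a) follows by induction.

The set $\Hom_R(F^e_*R,G)$ is stable under precomposition with $D^e_R$. Thus $U^e(I)=U^e(D^e_R\cdot I)$, which gives one direction of (b). For the other, suppose that $U^e(I)=U^e(I')$ and let $g\in I$. We can write $\alpha_i(g)=\sum_j\psi_{ij}(g_{ij})$ with $g_{ij}\in I'$ and $\psi_{ij}\in\Hom_R(F^e_*R,G)$. Then $g=\sum_{i,j}\beta_i\psi_{ij}(g_{ij})\in D^e_R\cdot I'$.

Part (c) follows from (a), because the images of the $R$-linear maps $R\to G$ generate $G$ and the images of the $R$-linear maps $G\to R$ generate $R$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $R$ be an $F$-finite ring of finite $F$-representation type and $\fa\sq R$ a proper ideal.
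\begin{enumerate}[(a)]
\item The ideal $\fa$ is Bernstein-Sato admissible, $BS(\fa)$ is a finite subset of $\Z_{(p)}$, and $N_\fa=\bigoplus_{\alpha\in BS(\fa)}(N_\fa)_\alpha$. Moreover, $DT(\fa)\sq\frac1N\Z$ for some $N>0$.
\item Every root is at least $-\ell(\fa)$. If $R$ is $F$-split then $BS(\fa)\sq[-\ell(\fa),-\fpt(\fa)]$.
\item For all $e\gg0$, every element of $\cB^e(\fa)$ is uniquely of the form $p^e\lambda+\alpha$ with $\lambda\in DT(\fa)$ and $\alpha\in BS(\fa)$, and every $\lambda$ and every $\alpha$ occurs. Moreover,
$$BS(\fa)+\Z=-(DT(\fa)\cap\Z_{(p)})+\Z.$$
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Section 3 to $M=G$. By Lemma \ref{lem-ffrt}(b) we have $J^e=\cB^e(\fa)$. Therefore $BS(G,\fa)=BS(\fa)$ and, by Theorem \ref{thm-cartier}(a), $\Lambda=DT(\fa)$. If $R$ is $F$-split then Lemma \ref{lem-ffrt}(c) gives $\kappa(G)=G$ and
$$\min\Lambda=\sup\{t:\tau(t)=G\}=\fpt(\fa).$$
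The assertions about roots and thresholds now follow from Proposition \ref{prop-discrete} and Theorem \ref{thm-cartier}.

If $\fa$ has $r$ generators then (c) shows that $\cB^e(\fa)\cap[0,rp^e)$ has at most $(rN+1)\cdot\#BS(\fa)$ elements for large $e$. So $\fa$ is admissible, and $N_\fa$ decomposes by \cite[Thm.~B]{JNQ}.
\end{proof}

A restriction argument from \cite{AHN, JNQ} extends finiteness and rationality to a class that contains both of the classes treated in \cite{JNQ}.

\begin{corollary}\label{cor-summand}
Let $R\sq S$ be $F$-finite rings such that $R$ is a direct summand of $S$ as an $R$-module and $S$ has finite $F$-representation type. Then every proper ideal $\fa\sq R$ is Bernstein-Sato admissible, and $BS(\fa)$ is a finite subset of $\Z_{(p)}$.
\end{corollary}
\begin{proof}
It suffices to show that $\cB^e(\fa)\sq\cB^e(\fa S)$. Let $\sigma:S\to R$ be a splitting. If $n\notin\cB^e(\fa S)$, every $g\in\fa^n$ has the form $\sum_i\xi_i(g_i)$ with $\xi_i\in D^e_S$ and $g_i\in\fa^{n+1}$. Then $g=\sum_i\sigma\xi_i(g_i)$, and each $\sigma\xi_i|_R$ lies in $D^e_R$. Thus $n\notin\cB^e(\fa)$.
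\end{proof}

\subsection{Bernstein-Sato roots and thresholds}

We keep the hypotheses of Theorem \ref{thm-main}. For a proper ideal $J$ with $\fa\sq\sqrt J$, let $\nu^J_\fa(p^e)$ be the largest $n$ with $\fa^n\not\sq J^{[p^e]}$ \cite{MTW}. The $F$-threshold $c^J(\fa)=\lim\nu^J_\fa(p^e)/p^e$ exists by \cite{DNP}. In the graded case its rationality is proved in \cite{JNQ}.

\begin{corollary}
The $F$-thresholds of $\fa$ are rational and have a common denominator. For each $J$ and all $e\gg0$,
$$\nu^J_\fa(p^e)-p^e\,c^J(\fa)\in BS(\fa).$$
\end{corollary}
\begin{proof}
The ideal $J^{[p^e]}$ is stable under $D^e_R$, so $\nu^J_\fa(p^e)\in\cB^e(\fa)$. For large $e$ write it as $p^e\lambda_e+\alpha_e$, as in Theorem \ref{thm-main}(c). The $\lambda_e$ lie in $\frac1N\Z$ and converge to $c^J(\fa)$, so they are eventually equal to it.
\end{proof}

\begin{corollary}\label{cor-exact}
If $R$ is $F$-split and $\fpt(\fa)>\ell(\fa)-1$ then
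$$BS(\fa)=-\big(DT(\fa)\cap\Z_{(p)}\cap(0,\ell(\fa)]\big).$$
\end{corollary}
\begin{proof}
Since $\min DT(\fa)=\fpt(\fa)$, both sides lie in $[-\ell(\fa),-\ell(\fa)+1)$. They have the same image in $\R/\Z$, by Theorem \ref{thm-main}(c) and the first sentence of Proposition \ref{prop-discrete}.
\end{proof}

The upper bound is attained when the pair is sharply $F$-pure at its threshold, in the following sense.

\begin{corollary}\label{cor-largest}
Let $R$ be $F$-split and $\lambda=\fpt(\fa)$. If $\cC^e_R\cdot\fa^{\lceil\lambda(p^e-1)\rceil}=R$ for some $e\geq1$, then $-\lambda$ is the largest Bernstein-Sato root of $\fa$.
\end{corollary}
\begin{proof}
Suppose that $\cC^d_R\cdot\fa^m=R$, with $d\geq1$ and $m\geq0$. Then $\cC^d_R\cdot\fa^{m+np^d}\supseteq\fa^n$ for all $n\geq0$. By induction,
$$\cC^{jd}_R\cdot\fa^{m(p^{jd}-1)/(p^d-1)}=R\qquad\text{for all }j\geq1.$$
Letting $j\to\infty$ gives $m\leq\lambda(p^d-1)$.

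It follows first that $\lambda(p^e-1)$ is an integer. It follows next that $n_j=\lambda(p^{je}-1)$ is the largest $n$ with $\cC^{je}_R\cdot\fa^n=R$. By Lemma \ref{lem-ffrt}, $n_j\in\cB^{je}(\fa)$. Since $n_j\to-\lambda$ in $\Z_p$, the number $-\lambda$ is a root. It is the largest by Theorem \ref{thm-main}(b).
\end{proof}

\begin{example}\label{ex-sharp}
Let $R=\F_p[x_1,\dots,x_p]$ and $\fm=(x_1,\dots,x_p)$. Applying $\cC^e_R$ to a monomial ideal divides the exponents by $p^e$ and rounds down. Thus $\cC^e_R\cdot\fm^n=\fm^i$, where $i\geq0$ is least with $n\leq ip^e+p(p^e-1)$. Also, $\cC^e_R\cdot(\fm^{[p]})^n=\cC^{e-1}_R\cdot\fm^n$ for $e\geq1$. Lemma \ref{lem-ffrt} with $G=R$ now gives
$$\cB^e(\fm^p)=\{(p+i)p^{e-1}-1:i\geq0\},\qquad\cB^e(\fm^{[p]})=\{(p+i)p^{e-1}-p:i\geq0\}.$$
Hence $BS(\fm^p)=\{-1\}$ and $BS(\fm^{[p]})=\{-p\}$.

The two ideals have the same integral closure, and therefore the same test ideals. Both have $\fpt=1$ and $\ell=p$. So both bounds in Theorem \ref{thm-main}(b) are sharp, and the test ideals do not determine the roots. Moreover, $\fpt(\fm^{[p]})$ lies in $\Z_{(p)}$ although its negative is not a root.
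\end{example}

\section{Bernstein-Sato roots in strongly $F$-regular rings}

Let $k$ be algebraically closed. We take either $S=k[x,y]$ and $f$ a product of $d\geq12$ pairwise non-proportional linear forms, or $S=k[x,y,z]$ and $f$ the equation of a smooth plane cubic. In both cases we set
$$R:=S[u,v]/(uv-f).$$
The Frobenius summands of hypersurfaces of this shape were studied by Alhazmy and Katzman \cite{AK}. We will rule out differential operators by examining their principal symbols on a projective curve. This method has its origin in \cite{BGG}, and was applied to finite $F$-representation type by Mallory \cite{Mal}.

The domain $R$ is singular only at the origin, so $R_x$ is regular. By Glassbrenner's criterion \cite{Gla}, $R$ is then strongly $F$-regular provided that $x(uv-f)^{p-1}$ is not in the ideal generated by the $p$-th powers of the variables. This holds because the monomial $xu^{p-1}v^{p-1}$ has coefficient $1$.

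Setting $v=f/u$ identifies $R$ with a subring of $S[u,u^{-1}]$:
$$R=\bigoplus_{i<0}Sf^{-i}u^i\oplus\bigoplus_{i\geq0}Su^i.$$
Let $\pi_n:R\to S$ be the $S$-linear map that extracts the coefficient of $u^n$. From now on $q=p^e$ with $e\geq1$. We have
\begin{equation}\label{eq-pi}
\pi_n(u^qR)=f^{q-n}S\qquad\text{for }0\leq n<q.
\end{equation}

\subsection{Preliminary results}

Our first lemma limits how well $(1+z)^m$ can be approximated by rational functions. The proof uses logarithmic derivatives, as in the Mason-Stothers theorem.

\begin{lemma}\label{lem-pade}
Let $j\geq1$ and $m,D\geq0$ be integers, and let $p^b$ be the least power of $p$ greater than $j$. Suppose that $L,B\in k[z]$ have degree at most $D$, that $L(0)\neq0$, and that
$$L\cdot(1+z)^m\equiv B\mod z^{j+1}.$$
Then either $j<3D$, or $m\equiv a\bmod p^b$ for some integer $a$ with $|a|\leq D$.
\end{lemma}
\begin{proof}
Write $B/L=(1+z)^a\rho$, where $\rho\in k(z)$ has neither a zero nor a pole at $-1$. Then $|a|\leq D$, and the numerator and denominator of $\rho$ have degree at most $D$. In $k[[z]]$ we have $\rho\equiv(1+z)^{m-a}\bmod z^{j+1}$.

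Suppose first that $\rho$ is constant, so that $\rho=1$. If $m\neq a$, the order of $(1+z)^{m-a}-1$ is the largest power of $p$ dividing $m-a$. This power exceeds $j$. In either case $m\equiv a\bmod p^b$.

Suppose now that $\rho$ is not constant. Let $P\geq1$ be the largest power of $p$ such that $P$ divides $m-a$ and $\rho$ is a $P$-th power in $k(z)$. Then $P\leq D$. Write $m-a=P\mu$ and $\rho=(B_1/L_1)^P$, where $B_1,L_1$ are coprime polynomials of degree at most $D/P$. They do not vanish at $0$ or $-1$. Put $\eta=(1+z)^{-\mu}B_1/L_1$, so that
$$\frac{\eta'}{\eta}=\frac{(1+z)(B_1'L_1-B_1L_1')-\mu B_1L_1}{(1+z)B_1L_1}.$$
This function is nonzero. Indeed, if $p\nmid\mu$ it has a pole at $-1$. If $p\mid\mu$ it is the logarithmic derivative of $B_1/L_1$, which is not a $p$-th power by the maximality of $P$.

Since $(\eta-1)^P=\eta^P-1$ is divisible by $z^{j+1}$, the function $\eta'/\eta$ vanishes at $0$ to order at least $(j+1)/P-1$. Its numerator has degree at most $2D/P$. Hence $j+1\leq2D+P\leq3D$.
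\end{proof}

Recall that every $k[t^q]$-linear endomorphism of $k[t]$ is uniquely of the form $\sum_{i<q}a_i\partial^{[i]}$ with $a_i\in k[t]$, where $\partial^{[i]}\cdot t^n=\binom ni t^{n-i}$.

\begin{lemma}\label{lem-symbol}
Let $m\geq0$ be an integer with $\frac16\leq m_{<b}/p^b\leq\frac56$ for $b=1,\dots,e$. Let $\phi=\sum_{i=0}^ja_i\partial^{[i]}$, where $1\leq j<q$ and $a_j\neq0$. If $\phi(t^mk[t])\sq t^mk[t]$, then $a_j$ vanishes at $0$ to order greater than $j/6$.
\end{lemma}
\begin{proof}
Let $D$ be the order of $a_j$ at $0$ and put $s=j-D$. We may assume that $s\geq1$. For $s\leq i\leq j$ let $c_i$ be the coefficient of $t^{i-s}$ in $a_i$, and set
$$L:=\sum_{i=s}^jc_iz^{j-i}.$$
Then $\deg L\leq D$ and $L(0)=c_j\neq0$.

The coefficient of $t^{n-s}$ in $\phi(t^n)$ is $\sum_ic_i\binom ni$, which is also the coefficient of $z^j$ in $L\cdot(1+z)^n$. By hypothesis it vanishes for $m\leq n<m+s$. The polynomials $(1+z)^i$ with $0\leq i<s$ span the same space as $1,z,\dots,z^{s-1}$. Therefore the coefficients of $z^j,z^{j-1},\dots,z^{D+1}$ in $L\cdot(1+z)^m$ all vanish, and Lemma \ref{lem-pade} applies.

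In the first case of that lemma, $D>j/3$. In the second, note that $1\leq b\leq e$, so the hypothesis on $m$ gives $D\geq|a|\geq p^b/6>j/6$.
\end{proof}

\subsection{A principal ideal with uncountably many roots}

Consider the set
$$\Gamma:=\Big\{\gamma\in\Z_p:\frac16\leq\frac{\gamma_{<e}}{p^e}\leq\frac56\text{ for all }e\geq1\Big\}.$$

\begin{lemma}\label{lem-gamma}
The set $\Gamma$ is uncountable. It contains $1/2$ if $p$ is odd, and $1/3$ if $p=2$.
\end{lemma}
\begin{proof}
Let $\gamma_0,\gamma_1,\dots$ be the digits of $\gamma$ and put $x_e=\gamma_{<e}/p^e$. Then $x_0=0$ and $x_{e+1}=(x_e+\gamma_e)/p$.

If $p\geq3$, the interval $[\frac16,\frac56]$ has length at least $2/p$. So at each step at least two choices of $\gamma_e$ put $x_{e+1}$ in it. For $\gamma=1/2$ we have $x_e=(p^e+1)/(2p^e)\in(\frac12,\frac23]$ for all $e\geq1$.

If $p=2$, take $\gamma_0=1$, so that $x_1=\frac12$. Suppose that $x_e\in[\frac13,\frac23]$ and that $(\gamma_e,\gamma_{e+1})$ is $(0,1)$ or $(1,0)$. Then $x_{e+1}\in[\frac16,\frac56]$ and $x_{e+2}\in[\frac13,\frac23]$. Hence any sequence of these two blocks after $\gamma_0$ gives an element of $\Gamma$. Always choosing $(1,0)$ gives $1/3$.
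\end{proof}

\begin{theorem}\label{thm-threefold}
Let $R=k[x,y,u,v]/(uv-f)$, where $f(x,y)$ is a product of $d\geq12$ pairwise non-proportional linear forms. Then $\Gamma\sq BS(uR)$. In particular, $uR$ has uncountably many irrational Bernstein-Sato roots, and a positive rational one.
\end{theorem}
\begin{proof}
Let $\gamma\in\Gamma$ and $e\geq1$. It suffices to show that $n:=\gamma_{<e}$ lies in $\cB^e(uR)$. Put $m=q-n\geq1$. For $1\leq b\leq e$ we have $m_{<b}=p^b-\gamma_{<b}$, so $m$ satisfies the hypothesis of Lemma \ref{lem-symbol}.

Suppose that $n\notin\cB^e(uR)$. Then $u^n=\xi(u^{n+1})$ for some $\xi\in D^e_R$. Define an $S^q$-linear map $\phi:S\to S$ by $\phi(g)=\pi_n(\xi(u^{n+1}g))$. We have $u^{n+1}f^{m-1}=u^qv^{m-1}$, and $\xi$ preserves $u^qR$. By \eqref{eq-pi},
\begin{equation}\label{eq-phi}
\phi(1)=1\qquad\text{and}\qquad\phi(f^{m-1}S)\sq f^mS.
\end{equation}
As $f$ is homogeneous, the degree zero component of $\phi$ also satisfies \eqref{eq-phi}. We may thus assume that $\phi$ has degree zero.

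The map $\phi$ extends to the localizations of $S$ at linear forms and preserves their degree zero parts. It therefore induces an endomorphism of $\cO_{\PP^1}$ that is linear over $q$-th powers. This is a differential operator, of some order $j<q$, which we still call $\phi$.

Let $l_1$ be a linear factor of $f$, let $l_2$ be a linear form independent of $l_1$, and put $t=l_1/l_2$. Then $f/l_2^d=tw$ with $w\in k[t]$ and $w(0)\neq0$. For $g\in t^{m-1}k[t]$, the element $w^qg$ is divisible by $(tw)^{m-1}$. By \eqref{eq-phi}, $w^q\phi(g)=\phi(w^qg)$ is divisible by $t^m$. Hence
$$\phi(t^{m-1}k[t])\sq t^mk[t].$$
If $j=0$ then $\phi$ is multiplication by $\phi(1)=1$, which contradicts this inclusion. So $j\geq1$. By Lemma \ref{lem-symbol}, the leading coefficient of $\phi$ vanishes at $t=0$ to order greater than $j/6$.

The leading coefficients on the various charts glue to the principal symbol of $\phi$. It is a nonzero section of $T_{\PP^1}^{\otimes j}$, so it has $2j$ zeros counted with multiplicity. But the $d$ factors of $f$ contribute more than $dj/6\geq2j$ zeros, a contradiction.

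The last assertion follows from Lemma \ref{lem-gamma}.
\end{proof}

By Corollary \ref{cor-summand}, this ring is not a direct summand of any $F$-finite ring of finite $F$-representation type.

\begin{remark}\label{rmk-surfaces}
No such example exists among strongly $F$-regular domains of finite type over $k$ and dimension at most two. Such a ring is normal, so it has finitely many singular points. By \cite{LMM}, its completion at each of them is the ring of invariants of $k[[x,y]]$ under a finite linearly reductive group scheme, and hence a direct summand of $k[[x,y]]$. The formation of $D^e_R$ commutes with localization and completion. Thus $\cB^e(\fa)$ is the union of the sets of jumps over these completions and over a finite affine cover of the regular locus. By Corollary \ref{cor-summand}, $BS(\fa)$ is finite and rational.
\end{remark}

\subsection{An ideal for which every $p$-adic integer is a root}

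\begin{theorem}\label{thm-fourfold}
Let $R=k[x,y,z,u,v]/(uv-f)$, where $f(x,y,z)$ defines a smooth plane cubic $C$, and let $\fa=(u,x^3)$. Then $\cB^e(\fa)$ contains every integer $n\geq p^e-1$. In particular, $BS(\fa)=\Z_p$ and $DT(\fa)\supseteq[1,\infty)$.
\end{theorem}
\begin{proof}
Let $A=S/fS$. We first recall why a nonzero homogeneous $S^q$-linear map $A\to A$ has degree $\delta\geq0$. Such a map induces a nonzero differential operator $\cO_C(i)\to\cO_C(i+\delta)$ for some $i$. Since $T_C$ is trivial, its principal symbol is a nonzero section of $\cO_C(\delta)$, which forces $\delta\geq0$.

Grade $R$ by giving $x,y,z$ degree $1$, $u$ degree $3$ and $v$ degree $0$. Let $\pi:R\to A$ be the reduction of $\pi_{q-1}$ modulo $f$. Given $\xi\in D^e_R$, the map $\pi\xi$ is $S^q$-linear, and it kills $u^qR$ by \eqref{eq-pi}. Let $\psi$ be a nonzero homogeneous component of $\pi\xi$, of degree $\delta$. It also kills $u^qR$.

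Let $j\leq q-1$ be the largest integer with $\psi(u^jR)\neq0$. The map $g\mapsto\psi(u^jg)$ factors through $R/uR=A[v]$. So for some $i$ the rule $g\mapsto\psi(u^jv^ig)$ defines a nonzero $S^q$-linear map $A\to A$, of degree $\delta+3j$. By the first paragraph, $\delta\geq-3j\geq-3(q-1)$.

Since $\fa^{n+1}\sq R_{\geq3(n+1)}$, we conclude that
$$\pi(D^e_R\cdot\fa^{n+1})\sq A_{\geq3(n-q+2)}.$$
For $n\geq q-1$, however, $\pi$ sends $u^{q-1}x^{3(n-q+1)}\in\fa^n$ to a nonzero element of degree $3(n-q+1)$. Hence $n\in\cB^e(\fa)$.
\end{proof}

\subsection{Open questions}

Our results do not characterize the rings in which every ideal has finitely many roots.

\begin{question}
Let $R$ be a strongly $F$-regular local ring in which every ideal is Bernstein-Sato admissible. Is $R$ a direct summand of a ring of finite $F$-representation type?
\end{question}

The ideals of Example \ref{ex-sharp} depend on $p$, so the following version of \cite[Question 6.16]{QG} remains.

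\begin{question}
Let $\fa\sq\Z[x_1,\dots,x_n]$ be a nonzero ideal, with reductions $\fa_p$. For $p\gg0$, is $-\fpt(\fa_p)$ a Bernstein-Sato root of $\fa_p$ whenever it lies in $\Z_{(p)}$?
\end{question}

\begin{thebibliography}{BMSm09}

\bibitem[AS25]{AS} R. Ajit and H. Simper, \emph{Test modules of extended Rees algebras}, arXiv:2509.01693.

\bibitem[AK17]{AK} K. Alhazmy and M. Katzman, \emph{FFRT properties of hypersurfaces and their $F$-signature}, arXiv:1703.00442.

\bibitem[AHN17]{AHN} J. \`Alvarez Montaner, C. Huneke and L. N\'u\~nez-Betancourt, \emph{$D$-modules, Bernstein-Sato polynomials and $F$-invariants of direct summands}, Adv. Math. 321 (2017).

\bibitem[BGG72]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{Differential operators on a cubic cone}, Uspekhi Mat. Nauk 27 (1972).

\bibitem[Bit18]{Bit} T. Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. 24 (2018).

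\bibitem[Bli13]{Bli} M. Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. 22 (2013).

\bibitem[BB11]{BB} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011).

\bibitem[BMSm09]{BMSm} M. Blickle, M. \Mustata\ and K. E. Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[BMSa06]{BMSa} N. Budur, M. \Mustata\ and M. Saito, \emph{Bernstein-Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006).

\bibitem[DNP18]{DNP} A. De Stefani, L. N\'u\~nez-Betancourt and F. P\'erez, \emph{On the existence of $F$-thresholds and related limits}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[Gab04]{Gab} O. Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Gla96]{Gla} D. Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. 124 (1996).

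\bibitem[JNQ23]{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego, \emph{Bernstein-Sato theory for singular rings in positive characteristic}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2110.00129.

\bibitem[KLZ09]{KLZ} M. Katzman, G. Lyubeznik and W. Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra 322 (2009).

\bibitem[LMM21]{LMM} C. Liedtke, G. Martin and Y. Matsumoto, \emph{Linearly reductive quotient singularities}, arXiv:2102.01067.

\bibitem[Mal23]{Mal} D. Mallory, \emph{Finite $F$-representation type for homogeneous coordinate rings of non-Fano varieties}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem[Mus09]{Mus} M. \Mustata, \emph{Bernstein-Sato polynomials in positive characteristic}, J. Algebra 321 (2009).

\bibitem[MTW05]{MTW} M. \Mustata, S. Takagi and K.-i. Watanabe, \emph{$F$-thresholds and Bernstein-Sato polynomials}, in European Congress of Mathematics, Eur. Math. Soc., 2005.

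\bibitem[QG21]{QG} E. Quinlan-Gallego, \emph{Bernstein-Sato theory for arbitrary ideals in positive characteristic}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1907.07297.

\bibitem[ST14]{ST} K. Schwede and K. Tucker, \emph{Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems}, J. Math. Pures Appl. 102 (2014).

\bibitem[SVdB97]{SVdB} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997).

\bibitem[TT08]{TT} S. Takagi and R. Takahashi, \emph{$D$-modules over rings with finite $F$-representation type}, Math. Res. Lett. 15 (2008).

\bibitem[Tak26]{Tak} D. Takeuchi, \emph{Bernstein-Sato theory for $D$-modules in positive characteristic}, arXiv:2604.14584.

\end{thebibliography}
\end{document}
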